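\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{Invariant Classification and Limits\\ of Forms with Flat Hessian Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ternary forms with vanishing Clebsch covariant, and hence those with flat Hessian metric, are classified in every degree. Totaro asked whether Maschke's sextic is the only one that is not a limit of forms $\alpha(x,y)+z^d$. It is shown that there is exactly one more: the complete weight enumerator of the extended ternary Golay code. Nonsingular forms with flat Hessian metric are then classified in any number of variables. The proofs use singular limits and the root multiplicities of covariant binary forms.
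\end{abstract}

\section{Introduction}

The second derivatives of a form $f$ of degree $d\ge3$ define a metric wherever their determinant is nonzero. Wilson~\cite{Wilson} studied the restriction of this metric to the hypersurface $f=1$ as a model for K\"ahler moduli spaces. In his normalization, the hypersurface has constant curvature $-d^2/4$ exactly when the Hessian metric is flat. Flatness is a version of the WDVV associativity equations, and in three variables it amounts to the vanishing of the Clebsch covariant $S(f)$ of classical invariant theory.

Totaro~\cite{Totaro} observed that $S(f)=0$ for all \emph{split} forms $\alpha(x,y)+z^d$, and so for all their limits. Dubrovin's work on Shephard groups~\cite{Dubrovin}, which builds on that of Orlik and Solomon~\cite{OS}, supplies one further ternary solution, the Maschke sextic. Totaro asked whether there are any others. He showed that there are none for $d\le4$, using results on plane quartics (see~\cite{DK}), and that the closure of the split forms is an irreducible component of the solution set in each degree. To our knowledge the question has remained open for all $d\ge5$.

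Here we answer it in every degree. There is one more solution, and only one, namely
\begin{gather}\label{golay}
\Gamma_{12}=x^{12}+y^{12}+z^{12}+22\big(x^6y^6+y^6z^6+z^6x^6\big)+220\,x^3y^3z^3\big(x^3+y^3+z^3\big).
\end{gather}
This polynomial is known as the complete weight enumerator of the extended ternary Golay code~\cite{MPS}. It also gives a new real surface of constant curvature in Wilson's setting. For nonsingular forms we obtain the classification in any number of variables.

Our problem has parallels with the work of Capel, Kress and Post on superintegrable systems in 3D~\cite{CK,CKP}. They encode a system by ten numbers at a regular point and keep only those invariant conditions that persist when the point is translated. They then separate the classes by the root multiplicities of a covariant binary form and connect them by singular scalings. In our problem the ten numbers are the third derivatives of $f$. The persistence of the condition $S=0$ forces the Hessian curve to break up into lines, and each line carries binary forms whose roots we can count. The logarithmic connections that appear are of the kind studied by Kohno~\cite{Kohno} and by Couwenberg, Heckman and Looijenga~\cite{CHL}. The ideas of localizing such a connection and of restricting it to a hyperplane are taken from~\cite{CHL}; see also~\cite{FV}.

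Section~\ref{S2} states the two classification theorems and develops the invariant description. Section~\ref{S3} treats singular ternary forms by means of contractions, Section~\ref{S4} treats nonsingular ones, and Section~\ref{S5} passes to more variables. We close with some remarks in Section~\ref{S6}. The exceptional forms are listed in the appendix.

\section{Invariant description of flat forms}\label{S2}

Let $f$ be a form of degree $d\ge3$ on $V=\C^n$, let $G$ be its Hessian matrix, and put $H(f)=\det G$. When $H(f)\ne0$, define a matrix of 1-forms by
\[
\theta=G^{-1}\dd G,\qquad\text{that is,}\qquad G(\theta_uv,w)=f'''(u,v,w).
\]
Then $\theta_uv=\theta_vu$, $\tr\theta=\dd\log H(f)$, and $\theta_E=(d-2)I$ for the Euler field $E$. The Levi-Civita connection of $G$ is $\dd+\frac12\theta$. Since $\dd\theta=-\theta\wedge\theta$, its curvature is $-\frac14\theta\wedge\theta$. We call $f$ \emph{flat} if $H(f)\neq0$ and this curvature vanishes. Thus
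\begin{gather}\label{flat}
f\text{ is flat}\iff\text{the matrices }\theta_u\text{ commute at each point}\iff\dd\theta=0 .
\end{gather}
Binary forms with nonzero Hessian are flat, because $\theta_E$ is scalar. Sums of flat forms in disjoint sets of variables are also flat. A form that becomes a sum of forms in two disjoint nonempty sets of variables after a linear change of coordinates is called \emph{decomposable}.

With $\rho^2=f$ we have $G=\frac{4(d-1)}{d}\dd\rho^2+\rho^2G_\Sigma$, where $G_\Sigma$ is the metric induced on $\Sigma=\{f=1\}$. For $n\ge3$ it follows that
\begin{gather}\label{cone}
f\text{ is flat}\iff G_\Sigma\text{ has constant curvature }\frac{d}{4(d-1)} .
\end{gather}
Wilson's metric is $-G_\Sigma/(d(d-1))$.

For $n=3$, the Clebsch covariant $S(f)$ is the Aronhold invariant of the cubic $f'''$. If $H(f)\ne0$, then $f$ is flat if and only if $S(f)=0$~\cite{Totaro}. We need two features of the classical formula for $S$~\cite{Salmon}. First, each term is a product of four third derivatives in which each of $x$, $y$, $z$ occurs four times. Second, with a suitable normalization, the terms containing $f_{zzz}$ add up to $f_{zzz}T(f)$, where
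\[
T(g)=\det\big(g_x'',g_y'',g_z''\big),\qquad u''=(u_{xx},u_{xy},u_{yy}).
\]
Consequently
\begin{gather}
S\big(z^d+g\big)=d(d-1)(d-2)z^{d-3}\,T(g)+S(g),\label{Sexp}\\
H\big(z^d+g\big)=d(d-1)z^{d-2}\big(g_{xx}g_{yy}-g_{xy}^2\big)+H(g).\label{Hexp}
\end{gather}

We can now state the results. The Maschke sextic $C_6$ and the quaternary form $\Lambda_{12}$ are written out in the appendix.

\begin{theorem}\label{main}
A complex ternary form $f$ of degree $d\ge3$ satisfies $S(f)=0$ if and only if a linear change of coordinates takes it to one of the following:
\begin{enumerate}
\item[\rm(i)] $\alpha(x,y)+z^d$, $\ \alpha(x,y)+x^{d-1}z$ or $\alpha(x,y)$, where $\alpha$ is any binary form of degree $d$;
\item[\rm(ii)] $C_6$, with $d=6$;
\item[\rm(iii)] $\Gamma_{12}$, with $d=12$.
\end{enumerate}
The forms in {\rm(i)} are exactly the limits of split forms. Neither $C_6$ nor $\Gamma_{12}$ is such a limit.
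\end{theorem}

\begin{theorem}\label{mainn}
A nonsingular complex form of degree $d\ge3$ in any number of variables is flat if and only if, in suitable coordinates, it is a sum of forms in disjoint sets of variables, each of which is either a nonsingular form in one or two variables or one of $C_6$, $\Gamma_{12}$, $\Lambda_{12}$.
\end{theorem}

The proofs use the following classical facts.
\begin{itemize}
\item A form in at most four variables has zero Hessian only if $\partial_vf=0$ for some $v\ne0$~\cite{GN}.
\item A nonsingular form of degree at least $3$ has finitely many linear symmetries~\cite{MM}.
\item The only finite irreducible groups on $\C^3$ and $\C^4$ generated by reflections of order $3$ are $G_{25}$ and $G_{32}$. They have $12$ and $40$ reflecting hyperplanes, and basic invariants of degrees $6,9,12$ and $12,18,24,30$, respectively~\cite{ST}.
\end{itemize}

\subsection{Mirrors}

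A \emph{mirror} of $f$ of multiplicity $\kappa\ge1$ is a hyperplane $\ell=0$ together with a vector $k$ such that
\[
\ell(k)=1,\qquad \ell^{\kappa+1}\mid\partial_kf,\qquad \ell^{\kappa+1}\nmid H(f).
\]
It is \emph{simple} if $\kappa=1$. We write $\pi=k\otimes\ell$ for the associated projection. In \emph{adapted} coordinates, meaning $x=\ell$ and $\partial_x=k$, we have
\begin{gather}\label{adapted}
f=F+x^s\varphi+O\big(x^{s+1}\big),\qquad H(f)=s(s-1)x^\kappa\varphi H(F)+O\big(x^{\kappa+1}\big),\qquad s=\kappa+2,
\end{gather}
where $F$ and $\varphi$ are forms on the mirror and $\varphi H(F)\ne0$. In particular $k$ spans the kernel of $G$ at a general point of the mirror.

\begin{lemma}\label{mirror}
Let $f$ be flat and let $Z$ be a component of $H(f)=0$ of multiplicity $\kappa$. If $G\colon V\to V^*$ is injective on the tangent space of $Z$ at a general point, then $Z$ is a mirror of multiplicity $\kappa$.
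\end{lemma}

\begin{proof}
We work near a general point of $Z=\{h=0\}$. On $Z$ the kernel of $G$ is a line transversal to $Z$. Block diagonalization of $G$ gives a holomorphic vector field $k$, transversal to $Z$, and a unit $c$ such that
\[
Gk=O(h^\kappa),\qquad \theta_uv=c\,h^{-\kappa}f'''(k,u,v)\,k+\text{holomorphic terms}.
\]
Now $f'''(k,k,v)=\partial_v\big(G(k,k)\big)-2G(k,\partial_vk)=O(h^{\kappa-1})$. Hence $h\theta_k$ is holomorphic. On $Z$ it has image $\C k$ and trace $\kappa\,\partial_kh\ne0$. Separating this simple eigenvalue from the others gives a holomorphic splitting $V=U_1\oplus U_2$, with $U_1=\C k$ on $Z$. By~\eqref{flat}, every $\theta_u$ preserves the splitting.

On $U_2$ the operator $\theta_u$ is holomorphic modulo $k$, and therefore holomorphic, since $k$ is transversal to $U_2$. Its action on $U_1$ is then determined by the trace. Thus $\theta=\kappa\pi\,\dd h/h+\text{holomorphic terms}$, where $\pi$ is the projection onto $U_1$. The symmetry $\theta_uv=\theta_vu$ gives $\ker\pi=TZ$ on $Z$. As $\theta$ is closed, its residue $\kappa\pi$ is constant along $Z$.

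So $Z$ is a hyperplane $x=0$, and we may take $\partial_x$ to span $\ker G$ on it. Then $\dd f_x=0$ on $Z$, and $f_x=0$ there by Euler's identity. Hence $f=F+x^s\varphi+\cdots$ with $\varphi\neq0$ and $s\ge3$. Also $H(F)\ne0$, since $G$ has rank $n-1$ on $Z$. By~\eqref{adapted}, $s=\kappa+2$.
\end{proof}

We call $f$ \emph{logarithmic} if $H(f)\ne0$ and every component of $H(f)=0$ is a mirror. The multiplicities of the mirrors then add up to $n(d-2)$.

\begin{lemma}\label{criterion}
Suppose that $H(f)\neq0$, and that distinct hyperplanes $M_a=\{\ell_a=0\}$, vectors $k_a$ and positive integers $\kappa_a$ satisfy
\[
\ell_a(k_a)=1,\qquad \ell_a^{\kappa_a+1}\mid\partial_{k_a}f,\qquad \sum_a\kappa_a=n(d-2).
\]
Then $f$ is logarithmic with these mirrors, it is flat, and
\begin{gather}\label{dunkl}
\theta=\sum_a\kappa_a\pi_a\frac{\dd\ell_a}{\ell_a},\qquad \sum_a\kappa_a\pi_a=(d-2)I .
\end{gather}
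\end{lemma}

\begin{proof}
Each $\ell_a^{\kappa_a}$ divides $H(f)$, so by degree $H(f)$ is a constant times their product. In adapted coordinates $G=\operatorname{diag}(x^\kappa,1,\dots,1)\,U$, where $U$ is polynomial, block diagonal on $x=0$, and invertible at a general point there. So $\theta-\kappa\pi\,\dd x/x$ has no pole along the mirror. The difference of the two sides of the first formula thus has polynomial coefficients of degree $-1$, and is zero. Hence $\dd\theta=0$. Evaluating on $E$ gives the second formula.
\end{proof}

\begin{example}\label{examples}
A nonzero invariant of $G_{25}$ or $G_{32}$ of positive degree has nonzero Hessian, because $\{v:\partial_vf=0\}$ is an invariant subspace. In coordinates that diagonalize a reflection it is a polynomial in $x^3$, so $x^2\mid f_x$. Since $12=3(6-2)$ and $40=4(12-2)$, Lemma~\ref{criterion} recovers the known flatness of $C_6$ and $\Lambda_{12}$.
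\end{example}

\begin{example}\label{exgolay}
The form $\Gamma_{12}=(C_6^2+5C_{12})/6$ is invariant under $G_{25}$, which gives twelve hyperplanes with $\kappa=1$. It is even in $x-y$, and
\[
(\partial_x-\partial_y)^2\Gamma_{12}\big|_{y=x}=(2\cdot132-22\cdot12)x^{10}+(22\cdot60-220\cdot6)x^4z^6=0 .
\]
Therefore $(x-y)^3$ divides $(\partial_x-\partial_y)\Gamma_{12}$. By symmetry, each of the nine linear factors of $(x^3-y^3)(y^3-z^3)(z^3-x^3)$ gives a hyperplane with $\kappa=2$. As $12+2\cdot9=3(12-2)$, the form $\Gamma_{12}$ is flat.

Over the reals, $\Gamma_{12}(1+t,1-t,-1)=-151+5280t^4+\cdots$ and $\partial_z^2\Gamma_{12}(1,1,-1)>0$. So $G$ is indefinite on the mirror $x=y$ at $(1,1,-1)$, and $\varphi>0$ there. At nearby points off the mirror, $-\Gamma_{12}$ is positive and its Hessian has signature $(1,2)$. Wilson's metric for $-\Gamma_{12}$ is thus Riemannian on a nonempty open set, with curvature $-36$.
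\end{example}

\subsection{Localization and restriction}

Let $f$ be logarithmic. For an intersection $X$ of mirrors, put $R_X=\sum_{M_b\supset X}\kappa_b\pi_b$. Take a general point $p\in X$. The coefficient of $t^{-2}$ in $[\theta_v,\theta_u]=0$ at $p+tv$ shows that $R_X$ commutes with $\sum_{M_b\supset X}\kappa_b\pi_b\,\ell_b(u)/\ell_b(v)$ for all $u$, $v$. So it commutes with each of these $\pi_b$, which means that
\begin{gather}\label{kohno}
R_Xk_b=\lambda_bk_b,\qquad \ell_bR_X=\lambda_b\ell_b\qquad(M_b\supset X)
\end{gather}
for some numbers $\lambda_b$.

There are two possibilities for an intersection $L$ of codimension two. If it lies on only two mirrors $M_a$, $M_b$, then $\pi_a$ and $\pi_b$ commute, so $\ell_a(k_b)=\ell_b(k_a)=0$. We then call $L$ \emph{double}. If it lies on three or more, then~\eqref{kohno} forces $R_L$ to be scalar on $V/L$, and we call $L$ \emph{multiple}.

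\begin{lemma}\label{local}
Suppose that $R_X$ acts on $V/X$ as a scalar $\kappa_X$, and let $W$ be its image. Then $V=X\oplus W$, and for general $p\in X$
\[
f(p+v)=f(p)+\alpha(v)+O\big(|v|^{e+1}\big),\qquad v\in W,\qquad e=\kappa_X+2 .
\]
Here $\alpha$ is a logarithmic form of degree $e$ on $W$, whose mirrors are given by the $(\ell_b,k_b,\kappa_b)$ with $M_b\supset X$. Moreover $H(f|_X)\ne0$. If $X\ne0$ and $f$ is indecomposable, then $e<d$.
\end{lemma}

\begin{proof}
Taking the trace gives $\kappa_X\dim W=\sum_{M_b\supset X}\kappa_b>0$. So $V=X\oplus W$, and $W$ is spanned by these $k_b$. Each $\partial_{k_b}f$ vanishes on $X$. Hence the first nonzero term $\alpha$ of $f(p+v)-f(p)$ has some degree $e\ge2$. At $p+v$ we have $\partial_vG=G\theta_v=G\big(R_X+O(|v|)\big)$. The terms of degree $e-2$ in the $W\times W$ block give $e-2=\kappa_X$.

The $W\times X$ block of $G$ is $O(|v|^{e-1})$, so the term of degree $(e-2)\dim W$ in $H(f)(p+v)$ is $H(f|_X)(p)H(\alpha)(v)$. This degree is the exact order of $H(f)$ along $X$, so both factors are nonzero. The divisibility conditions pass to lowest order terms, and Lemma~\ref{criterion} applies to $\alpha$. Finally, if $e=d$, then $f=f|_X+\alpha$.
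\end{proof}

\begin{lemma}\label{restrict}
The restriction $F$ of a logarithmic form to a mirror $M_a$ is logarithmic. Its mirrors are the intersections $L=M_a\cap M_b$, $b\neq a$, with the following data.
\begin{enumerate}
\item[\rm(a)] If $L$ is double, it has multiplicity $\kappa_b$ and vector $k_b$, and $\varphi$ does not vanish identically on $L$.
\item[\rm(b)] If $L$ is multiple, it has multiplicity $\kappa_L$ and its vector spans $M_a\cap\operatorname{im}R_L$. The form $\varphi$ vanishes on $L$ to order $\kappa_L-\kappa_a\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisibility required in Lemma~\ref{criterion} is immediate in case (a), and follows from Lemma~\ref{local} in case (b). Each $R_L$ preserves $M_a$, and its trace there is the stated multiplicity. By~\eqref{dunkl} these traces add up to $(n-1)(d-2)$. So Lemma~\ref{criterion} applies to $F$.

The orders of $\varphi$ follow from~\eqref{adapted} and $\sum_{M_b\supset L}\kappa_b=2\kappa_L$. If $\kappa_L=\kappa_a$, then the binary form $\alpha$ at $L$ is $cy^e+c'x^e$ in adapted coordinates. This has only two mirrors, which is impossible for multiple $L$.
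\end{proof}

\begin{proposition}\label{smooth}
A form is logarithmic if and only if it is nonsingular and flat.
\end{proposition}

\begin{proof}
If $f$ is nonsingular, its gradient map is finite, and so is generically an immersion on every hypersurface. Lemma~\ref{mirror} then applies to all components of $H(f)=0$. Conversely, a singular point $p\ne0$ of a logarithmic form has $Gp=0$. It therefore lies on a mirror and is a singular point of the restriction. Lemma~\ref{restrict} and induction on $n$ exclude this.
\end{proof}

\section{Contractions}\label{S3}

In this section $n=3$ and $S(f)=0$. Give $x$, $y$, $z$ real weights $(w_1,w_2,0)$, and let $w_0$ be the least weight of a monomial of $f$. The \emph{contraction}
\[
f_0=\lim_{t\to0^+}t^{-w_0}f\big(t^{w_1}x,t^{w_2}y,z\big)
\]
is the sum of the terms of weight $w_0$. It satisfies $S(f_0)=0$, and $H(f_0)$ is either zero or the contraction of $H(f)$.

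Suppose that $f=z^d+g$, that all monomials of $g$ have positive weight, and that $v$ is the contraction of $g$. By~\eqref{Sexp} and~\eqref{Hexp},
\begin{gather}\label{initial}
T(v)=0,\qquad d(d-1)z^{d-2}\big(v_{xx}v_{yy}-v_{xy}^2\big)\text{ is zero or the contraction of }H(f).
\end{gather}
We shall also use that
\begin{gather}\label{monomial}
S\big(x^ay^bz^c\big)\ne0\qquad\text{if }abc\ne0 .
\end{gather}
Indeed, such a monomial has nonzero Hessian, and a two-dimensional abelian group acts simply transitively on $\Sigma$ by isometries. So $G_\Sigma$ has curvature zero, and~\eqref{cone} fails.

\subsection{Limits of split forms}\label{limits}

Split forms satisfy $S=0$ by~\eqref{Sexp}. The other forms in Theorem~\ref{main}(i) are the limits
\[
\alpha+(\epsilon z)^d\ \to\ \alpha,\qquad
\Big(\alpha-\frac{x^d}{d\epsilon}\Big)+\frac{(x+\epsilon z)^d}{d\epsilon}\ \to\ \alpha+x^{d-1}z\qquad(\epsilon\to0).
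\]
Conversely, consider the condition that $\partial_vf=\ell^{d-1}$ for some $v\ne0$ and some linear form $\ell$, possibly zero. It is closed and holds for split forms. Integrating it in the cases $\ell(v)\ne0$, $\ell(v)=0\ne\ell$ and $\ell=0$ gives the three forms in (i).

The Hessian of each of these is divisible by the $(d-2)$th power of a linear form. By Examples~\ref{examples} and~\ref{exgolay}, this is not so for $C_6$ or $\Gamma_{12}$. It remains to prove that the list in Theorem~\ref{main} is complete. The rest of this section establishes the following part of that claim.

\begin{proposition}\label{singular}
If $S(f)=0$ and $f$ is not logarithmic, then $f$ is as in Theorem~{\rm\ref{main}(i)}.
\end{proposition}

If $H(f)=0$, then $f=\alpha(x,y)$ by~\cite{GN}. We assume from now on that $f$ is flat.

\subsection{The Hessian curve is a union of lines}

Let $Z=\{h=0\}\subset\C^3$ be a component of $H(f)=0$ that is not a mirror. By Lemma~\ref{mirror} and homogeneity, the gradient map sends $Z$ into a line through the origin. Suppose that $f$ does not vanish on $Z$. Then the gradient on $Z$ is a multiple of $\dd z$ for some linear form $z$, and by Euler's identity the multiplier is $d\cdot f/z$. So $f/z^d$ is constant on $Z$. After scaling $z$, both $f-z^d$ and its gradient vanish on $Z$. Thus in all cases
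\begin{gather}\label{dichotomy}
f=h^mu\quad(m\ge1)\qquad\text{or}\qquad f=z^d+h^mu\quad(m\ge2),\qquad h\nmid u .
\end{gather}

Suppose that $\deg h>1$. Place a general point of the curve $h=0$ at $(0:0:1)$, with tangent $x=0$. This point is not a flex, so with weights $(2,1,0)$ the form $h^mu$ contracts, up to scalings, to
\[
v=\big(xz-y^2\big)^mz^{d-2m},\qquad 2m\le d .
\]
In the second case of~\eqref{dichotomy}, evaluation at $(1,0,1)$ gives $T(v)=-4m^3(m-1)^2(d-2)\ne0$, contrary to~\eqref{initial}.

In the first case $m\ge2$, since the Hessian does not vanish at a smooth point of $f=0$ that is not a flex. Put $y=tz$ and $xz-y^2=e^\sigma z^2$. Restricting the Hessian of $\log v$ to $v=1$ gives
\[
G_\Sigma=-\frac{m(d-m)}{d}\,\dd\sigma^2-2me^{-\sigma}\dd t^2 ,
\]
which has curvature $d/(4m(d-m))$. By~\eqref{cone}, $m=1$ or $m=d-1$. This is impossible for $2\le m\le d/2$.

Hence $H(f)$ is a product of linear forms. In particular, \emph{its contraction is a monomial whenever the three weights are distinct}.

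\subsection{Contraction to a binomial}

Let $x=0$ be a component that is not a mirror. In the first case of~\eqref{dichotomy}, write $f=x^m\psi(y,z)+O(x^{m+1})$. If $\psi$ had two distinct roots, then in suitable coordinates $f$ would contract to a monomial excluded by~\eqref{monomial}. In both cases we may therefore assume that
\[
f=x^mz^{d-m}+O\big(x^{m+1}\big),\qquad 0\le m<d,
\]
where the remainder is $O(x^2)$ if $m=0$.

Let $\epsilon_0>0$ be the least value of $(i-m)/l$ over the monomials $x^iy^lz^j$ of $f$ with $l>0$. Let $f_0$ be the contraction with weights $(1,-\epsilon_0,0)$. Its exponents lie on a segment, one end of which is $x^mz^{d-m}$. By~\eqref{monomial} the other end is $x^ay^b$, with $a+b=d$, $a\ge2$ and $b\ge1$. We scale its coefficient to $1$. If $b=1$, then every monomial of $f$ involving $y$ has $i\ge d-1$. So $f=\alpha(x,z)+x^{d-1}y$, as required. From now on $b\ge2$.

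Let $x^iy^lz^j$ be the monomial of $f_0$ next to $x^ay^b$. Then $j=(a-i)+(b-l)\ge2$. The term of $H(f_0)$ of lowest order in $z$ is a nonzero multiple of
\begin{gather}\label{Hmono}
x^{2a+i-2}y^{2b+l-2}z^{j-2}.
\end{gather}
So $f_0$ is flat. Being a contraction of $H(f)$, the form $H(f_0)$ consists of this term alone.

Suppose that $m\ge1$. The restriction $x^mz^{d-m}$ of $f_0$ to $y=0$ has nonzero Hessian. By Lemma~\ref{mirror}, $y=0$ is a mirror of $f_0$ of multiplicity $2b+l-2\ge b$. As $f_0$ has degree $b$ in $y$, this forces $\partial_kf_0=0$, which contradicts $H(f_0)\ne0$.

So $m=0$. Let $l'\le b$ be the least positive exponent of $y$ in $f_0$. By~\eqref{Hexp}, $H(f_0)$ has order exactly $2l'-2$ in $y$. Comparison with~\eqref{Hmono} gives $l'=b$, that is, $f_0=z^d+x^ay^b$.

\subsection{Recovering the form from its contraction}

Write $f=z^d+g$. A substitution $y\mapsto y+cz$ removes the monomial $x^ay^{b-1}z$ and does not change $f_0$. We show that $g$ is then independent of $z$. Expanding the determinant gives
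\[
\det\big((x^ay^b)_x'',(x^ay^b)_y'',(x^iy^l)''\big)=-ab(d-2)\,P(i,l)\,x^{2a+i-4}y^{2b+l-4},
\]
where
\[
P(i,l)=b(b-1)i(i-1)-2(a-1)(b-1)il+a(a-1)l(l-1).
\]

First we prove that $x^a\mid g$. With weights $(1,-\epsilon,0)$, the monomial $x^ay^b$ is the unique lightest one of $g$ when $\epsilon=\epsilon_0=a/b$. If $x^a\nmid g$, it is not a lightest one when $\epsilon=0$. Take the largest $\epsilon\in(0,\epsilon_0)$ at which it ties with another monomial. Then $g$ has positive weight and contracts to
\[
v=x^ay^b+c\,x^iy^lz^j+(\text{higher powers of }z),\qquad c\ne0,\quad j\ge1,\quad i\ge2 .
\]
By~\eqref{initial}, $P(i,l)=0$, and $v_{xx}v_{yy}-v_{xy}^2$ is a multiple of $x^{2a-2}y^{2b-2}$. The vanishing of its $z^j$ term gives
\[
b(b-1)i(i-1)-2ab\,il+a(a-1)l(l-1)=0 .
\]
Subtracting the two equations gives $(d-1)il=0$. So $l=0$ and $b(b-1)i(i-1)=0$, a contradiction.

Now suppose that $g_z\ne0$, and take $\epsilon>0$ small and irrational. The lightest monomial of $g$ is $x^ay^b$, and it has positive weight. Let $x^iy^lz^j$ be the lightest one with $j\ge1$. Every term of $S(g)$ contains a $z$-derivative, so the terms of least weight in~\eqref{Sexp} come from $T(g)$ and give $P(i,l)=0$. We can write $i=a+p$ and $l=b-1-q$ with $p,q\ge0$, and then
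\[
P(i,l)=(b-1)(2a+b-2)p+a(a-1)\big(q+q^2\big)+b(b-1)p^2+2(a-1)(b-1)pq .
\]
Hence $p=q=0$, which is the monomial we removed. So $f=z^d+g(x,y)$, and Proposition~\ref{singular} is proved.\qed

\section{Root structures}\label{S4}

Throughout this section $f$ is ternary, logarithmic and indecomposable. We regard the mirrors as lines in $\mathbb P^2$.

Let $p$ be a multiple point, lying on $m_p$ mirrors. Choose coordinates with $p=(0:0:1)$ and $\operatorname{im}R_p=\{z=0\}$. They can also be adapted to any one mirror through $p$. By Lemma~\ref{local},
\begin{gather}\label{vertex}
f=z^d+\sum_{j\ge e_p}z^{d-j}g_j(x,y),\qquad 2(e_p-2)=\sum_{M_b\ni p}\kappa_b .
\end{gather}
The binary form $\alpha=g_{e_p}$ is nonsingular, and the roots of $H(\alpha)$ have multiplicities $\kappa_b$. Let $w_p$ be the largest integer $w\le e_p$ such that $g_j=0$ for $e_p<j<e_p+w$. We drop the subscript $p$ when the point is fixed.

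\subsection{Roots at a multiple point}

\begin{lemma}\label{point}
We have $m_p\ge\kappa_a+3$ for every mirror $M_a$ through $p$, and $w_p\ge\min(e_p,m_p-2)$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be the matrix $\theta$ of the binary form $\alpha$. In adapted coordinates, $\alpha=y^e+cx^sy^{e-s}+\cdots$ with $c\ne0$, and $e>s$ by Lemma~\ref{restrict}. Put $y=1$. The $y$-components of $\vartheta_x\partial_x$ and $\vartheta_x\partial_y$ are
\begin{gather}\label{orders}
\begin{split}
\vartheta^y_{xx}&=\frac{\alpha_{xx}\alpha_{xxy}-\alpha_{xy}\alpha_{xxx}}{H(\alpha)}=O\big(x^{s-2}\big),\\
\vartheta^y_{xy}&=\frac{\alpha_{xx}\alpha_{xyy}-\alpha_{xy}\alpha_{xxy}}{H(\alpha)}=-\frac{cs(e-s)}{e(e-1)}x^{s-1}+O\big(x^s\big).
\end{split}
\end{gather}
By~\eqref{dunkl}, $\vartheta^y_{xy}$ is a sum of at most $m_p-1$ fractions $c_b/(x-x_b)$ with $x_b\ne0$. Its numerator has degree at most $m_p-2$. So $s-1\le m_p-2$, which is the first claim.

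Now suppose that $w<e$, and put $\beta=g_{e+w}\ne0$. In $T(f-z^d)$ at $z=1$, subtract from the third row $\frac{d-e}{e-2}$ times the sum of $x$ times the first row and $y$ times the second. The third row becomes $\frac{d-2}{e-2}\sum_j(e-j)g_j''$. The terms of degree $3e+w-8<4e-8$ in~\eqref{Sexp} therefore give
\begin{gather}\label{beta}
\det\big(\alpha_x'',\alpha_y'',\beta''\big)=0 .
\end{gather}
The first two rows are independent, as $H(\alpha)\ne0$. So the Hessian matrix of $\beta$ equals $\alpha'''(Y,\cdot,\cdot)$ for a rational vector field $Y\ne0$ of degree $w+1$. Contraction with $E$ gives $(e+w-1)\,\dd\beta=(e-2)G_\alpha Y$, where $G_\alpha$ is the Hessian matrix of $\alpha$. Differentiating this, we obtain
\begin{gather}\label{Y}
\partial_vY=\mu\,\vartheta_vY,\qquad \mu=\frac{w+1}{e-2}.
\end{gather}

The poles of $Y$ can lie only on mirrors. By~\eqref{Y}, if $Y$ has order $j$ along $M_b$, then its leading coefficient is an eigenvector of $\mu\kappa_b\pi_b$ with eigenvalue $j$. So either $j>0$, or $j=0$ and $Y$ is tangent to $M_b$. Thus $Y$ is polynomial, and the form $\zeta=xY^y-yY^x$ of degree $w+2$ vanishes on all $m_p$ mirrors. If $\zeta=0$, then $Y=\eta E$, and~\eqref{Y} reads $(\partial_v\eta)E=w\eta\,v$ for all $v$. This gives $Y=0$. Hence $\zeta\ne0$ and $w+2\ge m_p$.
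\end{proof}

Together with~\eqref{vertex}, the lemma shows that $m_p\ge4$ and $e_p\ge4$. If equality holds in either, it holds in both and the four mirrors are simple. In particular
\begin{gather}\label{wbound}
w_p\ge2,\qquad\text{and}\qquad w_p\ge3\ \text{ if }e_p\ge5 .
\end{gather}
Slightly more is needed for small $e_p$.

\begin{lemma}\label{small}
In coordinates adapted to a simple mirror through $p$, write $\alpha=y^e+\sum_{i\ge3}c_ix^iy^{e-i}$.
\begin{enumerate}
\item[\rm(a)] If $c_4\ne0$, then $w+e\ge8$.
\item[\rm(b)] Suppose that $c_4=0$ for every simple mirror through $p$. Then $e\ne5$, and $c_5\neq0$ implies $w+e\ge10$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By~\eqref{wbound} we need only exclude $e=4$ with $w=2$ or $3$. Scale $x$ so that $\alpha=y^4+4x^3y+cx^4$, with $c\ne0$. Equation~\eqref{beta} becomes $xy\beta_{xx}-y(y+cx)\beta_{xy}-x^2\beta_{yy}=0$. Write $\beta=\sum b_jx^jy^{N-j}$, where $N=6$ or $7$. Then, for $1\le j\le N+1$,
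\[
j(2j-1-N)b_j=c(j-1)(N-j+1)b_{j-1}+(N-j+3)(N-j+2)b_{j-3}.
\]
The cases $j=1,2$ give $b_1=b_2=0$, and $j=N+1$ gives $b_{N-2}=0$. Descending from $j=N-2$ to $j=3$ gives $b_4=b_3=b_0=0$. The cases $j\ge5$ then give $\beta=0$, a contradiction.

(b) Suppose that $e=5$. By Lemma~\ref{point}, $H(\alpha)$ has root structure $[111111]$ or $[21111]$. The covariant
\[
\alpha_{xxxx}\alpha_{yyyy}-4\alpha_{xxxy}\alpha_{xyyy}+3\alpha_{xxyy}^2
\]
is a quadratic form. It vanishes on each simple mirror, because $c_4=0$ there, and so it is zero. But for $\alpha=y^5+c_3x^3y^2+c_5x^5$ its value at $(1,0)$ is $3(12c_3)^2\ne0$. So $e\ne5$.

By~\eqref{wbound} it remains to show that $e=6$ and $w=3$ imply $c_5=0$. Lemma~\ref{point} gives $m_p=5$ and root structure $[22211]$. So $H(\alpha)=x\ell C^2$, with $\ell$ linear and $C$ cubic, and $\zeta$ is a nonzero constant times $x\ell C$. Here $\mu=1$, and the trace of~\eqref{Y} says that $Y/H(\alpha)$ has divergence zero. This field is homogeneous of degree $-4$, so it is a constant multiple of the Hamiltonian field of $\zeta/H(\alpha)$, that is, of $1/C$. Thus $Y$ is a nonzero constant times $x\ell\,(C_y,-C_x)$.

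In particular $Y=O(x)$. By~\eqref{Y} and~\eqref{orders}, $\partial_xY^y=O(x^2)$, and hence $C_x=O(x^2)$. So $C$ is a combination of $x^3$ and $y^3$, and the coefficient of $x^3y^5$ in $x\ell C^2$ is zero. That coefficient of $H(\alpha)$ equals $600c_5$.
\end{proof}

\subsection{Roots on a mirror}

Fix a mirror of multiplicity $\kappa$, with $r$ multiple points on it. The binary form $\varphi$ in~\eqref{adapted} has degree $D=d-s$. By Lemma~\ref{restrict} its roots are the multiple points $p$, with multiplicities $\nu_p=e_p-s\ge1$. If $r=0$, then $f=F+cx^d$. If $r=1$, then $e_p=d$. As $f$ is indecomposable, $r\ge2$.

Let $\delta$ be the sum of the multiplicities $\kappa_b$ of the mirrors that cross ours in double points. Counting the roots of $\varphi$ and of $H(F)$ gives $\sum\nu_p=D$ and $\sum(\nu_p+\kappa)+\delta=2(D+\kappa)$. So
\begin{gather}\label{delta}
\delta=D-(r-2)\kappa .
\end{gather}
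At a double point we can adapt the coordinates to both mirrors at once, with $y=\ell_b$. Then
\begin{gather}\label{double}
y^{\kappa_b+1}\mid\partial_y\chi\quad\text{for the coefficient $\chi(y,z)$ of each power of $x$ in $f$.}
\end{gather}
Since $r\ge2$, the Hessian $H(\varphi)$ is nonzero. It vanishes to order $2\nu_p-2$ at each multiple point, and to order at least $\kappa_b$ at each double point. Hence $\delta\le2r-4$. By~\eqref{delta}, this is the inequality
\begin{gather}\label{count}
\sum_p(\nu_p-s)\le-2s .
\end{gather}

\begin{lemma}\label{simple}
There is a simple mirror.
\end{lemma}

\begin{proof}
Take a mirror of least multiplicity $\kappa$. By~\eqref{count} it contains a multiple point with $\nu_p\le\kappa+1$. By Lemma~\ref{point} and~\eqref{vertex},
\[
\kappa(\kappa+3)\le\sum_{M_b\ni p}\kappa_b=2(\nu_p+\kappa)\le4\kappa+2 .
\]
So $\kappa\le2$. If $\kappa=2$, equality holds throughout. Then $e_p=7$ and $H(\alpha)=Q^2$ for a quintic $Q$. Choose an affine coordinate $t$ in which the seven simple roots of $\alpha$ are finite. At each root $H(\alpha)=-36\,\alpha'(t)^2$. So the 1-form $Q\,\dd t/\alpha$, which is regular at infinity, has seven residues equal to $\pm6\sqrt{-1}$. These cannot add up to zero.
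\end{proof}

\subsection{Simple mirrors are mirrors of symmetries}

\begin{proposition}\label{symmetry}
In coordinates adapted to a simple mirror, $f$ is a polynomial in $x^3$, $y$, $z$.
\end{proposition}

\begin{proof}
Suppose not. Let $i$ be the least exponent of $x$, not divisible by $3$, that occurs for any simple mirror. Then $i\ge4$. Fix a mirror for which it occurs, and let $x^i\chi(y,z)$ be the corresponding part of $f$.

\emph{The order of $\chi$ at a multiple point.} Flatness gives $G(\theta_y\partial_y,\theta_x\partial_x)=G(\theta_x\partial_y,\theta_x\partial_y)$. After multiplication by $H(f)$, this is a quartic identity in the derivatives of $f$, with four $x$-derivatives in each term. Put $f=F+g$, and let $\Theta$ denote differentiation along the vector field $\theta^F_y\partial_y$, where $\theta^F$ is the matrix $\theta$ of $F$. The identity has no terms of degree less than two in $g$. Its quadratic part is $H(F)$ times
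\[
g_{xxx}\big(g_{xyy}-\Theta g_x\big)+g_{xx}\,\Theta g_{xx}-g_{xxy}^2 .
\]
By the minimality of $i$, only the pair $x^3\varphi$, $x^i\chi$ contributes to the coefficient of $x^{i-1}$ in the identity. Dividing that coefficient by $3iH(F)$ gives
\[
2\varphi\chi_{yy}+2(i-2)\varphi\,\Theta\chi-4(i-1)\varphi_y\chi_y+(i-1)\big[(i-2)\varphi_{yy}-(i-4)\Theta\varphi\big]\chi=0 .
\]
In the coordinates of~\eqref{vertex}, Lemma~\ref{restrict} gives $\Theta=(\nu_p+1)y^{-1}\partial_y+\text{regular terms}$. If $\chi$ has order $\sigma_p$ at $p$, the terms of lowest order in $y$ give
\[
\big(\sigma_p-(\nu_p+3-i)\big)\big(\sigma_p-(i-1)\nu_p\big)=0 .
\]
Call $p$ \emph{low} if $\sigma_p=\nu_p+3-i=e_p-i$, and \emph{high} if $\sigma_p=(i-1)\nu_p$. At a low point, the coefficient $c_i$ of $\alpha$ is nonzero. By~\eqref{delta} with $\kappa=1$,
\begin{gather}\label{delta1}
\delta=2+\sum_p(\nu_p-1).
\end{gather}

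\emph{The cases $i=4$ and $i=5$.} Consider the rational function $\xi=\chi/\varphi$, of degree $3-i$. At a low point $\xi=cy^{3-i}\big(1+O((y/z)^{w_p})\big)$. So its Hessian $H(\xi)=\xi_{yy}\xi_{zz}-\xi_{yz}^2$ has order at least $w_p+4-2i$ there. Lemma~\ref{small} gives $w_p+e_p\ge2i$; for $i=5$ its hypothesis holds by the minimality of $i$. The order of $H(\xi)$ at a low point is therefore at least $1-\nu_p$.

At high points $\xi$ vanishes. At double points $H(\xi)$ has order at least $\kappa_b$, by~\eqref{double}. There are no poles away from the low points. By~\eqref{delta1} the orders of $H(\xi)$ add up to at least $2$, whereas its degree $2-2i$ is negative. So $H(\xi)=0$, and $\xi$ is a negative power of a linear form. This is impossible, since $\xi$ has a zero or a pole at each of $r\ge2$ points.

\emph{The case $i\ge7$.} Consider the Jacobian $J=\chi_y\varphi_z-\chi_z\varphi_y$, of degree $2D+1-i$. If $J=0$, then $\chi^D$ is proportional to $\varphi^{D+3-i}$, so $\sigma_p=\nu_p(D+3-i)/D<\nu_p$. Every $p$ is then low, which gives $\nu_p=D$ and contradicts $r\ge2$.

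So $J\ne0$. It has order at least $\sigma_p+\nu_p-1$ at multiple points and at least $\kappa_b$ at double points. Counting its roots and using~\eqref{delta1}, we get $\sum_p(\sigma_p-2)\le-1-i$. Adding twice~\eqref{count} gives
\[
\sum_p(\sigma_p+2\nu_p-8)<0 .
\]
At a low point $\nu_p\ge i-3\ge4$, and at a high point $\sigma_p\ge6\nu_p$. So every summand is nonnegative, a contradiction.
\end{proof}

\subsection{The root structures [111] and [33111]}

\begin{proof}[Proof of Theorem~\ref{main}]
By Section~\ref{limits} and Proposition~\ref{singular}, it suffices to show that an indecomposable logarithmic ternary form is equivalent to $C_6$ or $\Gamma_{12}$.

Let $\mathcal W$ be the group generated by the reflections of order $3$ in the simple mirrors. It preserves $f$ by Proposition~\ref{symmetry}, and it is finite because $f$ is nonsingular. Fix a simple mirror $M$, using Lemma~\ref{simple}. By Lemma~\ref{small}(b), no point of $M$ has $\nu_p=2$. The inequality~\eqref{count}, which now reads
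\begin{gather}\label{count1}
\sum_{p\in M}(\nu_p-3)\le-6,
\end{gather}
shows that at least three points of $M$ have $\nu_p=1$. Each of them lies on four simple mirrors. The four reflections act irreducibly on $\operatorname{im}R_p$, so $p$ is the only point of $\mathbb P^2$ that they all fix. Since there is more than one such $p$, the group $\mathcal W$ is irreducible. Hence $\mathcal W=G_{25}$.

The twelve reflecting lines of $G_{25}$ form one orbit, so they are exactly the simple mirrors of $f$. Each contains three points lying on four of the twelve lines, and two points lying on two of them. So exactly three points of $M$ have $\nu_p=1$, and~\eqref{count1} forces $\nu_p=3$ at all the other multiple points of $M$. At such a point $\alpha=y^6+c_3x^3y^3+c_6x^6$, where $c_3\ne0$, and $c_6\ne0$ because $\alpha$ is nonsingular. Then $y=0$ is a second simple mirror through $p$. So $p$ is one of the two remaining points, and
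\[
d=3+\sum_p\nu_p\in\{6,9,12\}.
\]

If $d=6$, then $f$ is a multiple of $C_6$. If $d=9$, it is a multiple of $C_9$, which is singular. If $d=12$, it is a combination of $C_6^2$ and $C_{12}$, and both remaining points have $e_p=6$. Take $M=\{x=0\}$, so that one of these points is $(0:0:1)$. By~\eqref{vertex}, $f$ has no term $x^3z^9$. This monomial has coefficient $-20$ in $C_6^2$ and $4$ in $C_{12}$. So $f$ is a multiple of $C_6^2+5C_{12}=6\Gamma_{12}$.
\end{proof}

\section{Forms in more variables}\label{S5}

Let $f$ be logarithmic, in any number of variables. Join two mirrors by an edge if their projections do not commute, that is, if $\ell_a(k_b)\ne0$ or $\ell_b(k_a)\ne0$. The graph of a decomposable form is disconnected. Conversely, suppose that the graph falls into two parts. By~\eqref{dunkl}, $V$ is the direct sum of the spans $V_1$, $V_2$ of their vectors $k_a$, and $\theta_uv=0$ for $u\in V_1$, $v\in V_2$. So $f$ is decomposable.

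\begin{lemma}\label{indec}
Let $f$ be logarithmic and indecomposable, with $n\ge3$. Then $\theta$ determines $f$ up to a constant factor, and the restriction of $f$ to any mirror is indecomposable.
\end{lemma}

\begin{proof}
Two Hessian matrices $G$, $\tilde G$ with the same $\theta$ satisfy $\tilde G=KG$ with $K$ constant. Both $G\theta_v$ and $\tilde G\theta_v$ are symmetric, so $K^T$ commutes with every $\theta_v$, and hence with every $\pi_a$. Each $k_a$ is then an eigenvector of $K^T$, and the eigenvalues agree along edges. So $K$ is scalar.

Suppose that the restriction to $M_a$ decomposes along $M_a=V_1\oplus V_2$. By Lemma~\ref{restrict}, the other mirrors are of two types. For type $1$, the form $\ell_b$ vanishes on $V_2$ and $(I-\pi_a)k_b\in V_1$. For type $2$ the roles are reversed.

If $L\subset M_a$ is multiple, then~\eqref{kohno} gives
\[
\sum_{M_b\supset L,\ b\ne a}\kappa_b\,\ell_a(k_b)\ell_b(k_a)=\kappa_L-\kappa_a>0 .
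\]
So some $M_b\supset L$, $b\ne a$, has $\ell_a(k_b)\ell_b(k_a)\ne0$. Suppose there were such mirrors $M_b$ and $M_c$ of different types. Then $\ell_b(k_c)=\ell_b(k_a)\ell_a(k_c)\ne0$, so $M_b\cap M_c$ would lie on a third mirror. Its linear form would vanish on neither $V_1$ nor $V_2$, which is impossible.

Hence all mirrors of one type meet $M_a$ in double intersections. They are then joined neither to $M_a$ nor to any mirror of the other type, and $f$ is decomposable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainn}]
The listed forms are nonsingular and flat, by Examples~\ref{examples} and~\ref{exgolay} and Proposition~\ref{smooth}. For the converse, Theorem~\ref{main} allows us to assume that $f$ is logarithmic and indecomposable, with $n\ge4$. Restricting repeatedly to mirrors gives an indecomposable logarithmic ternary form, so $d\in\{6,12\}$.

Start from any edge of the graph and add adjacent mirrors one at a time. For each $j$ with $2\le j<n$, this produces a connected set of mirrors whose intersection $X$ has codimension $j$. The numbers $\lambda_b$ in~\eqref{kohno} agree along edges, so $R_X$ is scalar on $V/X$. Lemma~\ref{local} gives a logarithmic form $\alpha$ in $j$ variables, of degree less than $d$. It is indecomposable, because a connected set of its mirrors has zero intersection.

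Taking $j=3$ shows that $d=12$ and that $\alpha$ is equivalent to $C_6$. If $n\ge5$, then $j=4$ gives an indecomposable logarithmic quaternary form of degree less than $12$, which we have just excluded. So $n=4$.

Every edge lies in a localization equivalent to $C_6$. So all mirrors are simple, and the reflection $\rho_a$ of order $3$ defined by $\pi_a$ conjugates each $\pi_b$ to the projection of a mirror. This holds by the symmetry of $C_6$ if $M_a$ and $M_b$ are joined, and trivially if they are not. Thus $\rho_a$ preserves $\theta$. By Lemma~\ref{indec} it multiplies $f$ by a constant, which is $1$ because $f|_{M_a}\ne0$.

The group generated by the $\rho_a$ is finite, and it is irreducible because the graph is connected. So it is $G_{32}$, and $f$ is a multiple of its invariant $\Lambda_{12}$ of degree $12$.
\end{proof}

\section{Conclusion}\label{S6}

In the classification of~\cite{CKP}, one generic system gives rise to all the others by limits. For the equation $S(f)=0$, the split forms play this role in every degree except $6$ and $12$, where there is exactly one further orbit. Figure~\ref{fig} shows the principal limits. No symmetry was assumed in the proof: the group $G_{25}$ comes out of the root counts of Section~\ref{S4}. The new solution also has a simple explanation. It is the restriction of $\Lambda_{12}$ to a mirror, and Lemma~\ref{restrict} shows that such restrictions stay flat.

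We have not classified singular flat forms in four or more variables. Lemma~\ref{mirror} holds for them, but the contractions of Section~\ref{S3} are specific to three variables. It would be worth deciding in which dimensions they are all limits of the forms in Theorem~\ref{mainn}.

\begin{figure}[ht]
\[
\xymatrix{
 & \alpha(x,y)+z^d\ar[d] & \Lambda_{12}\ar@{-->}[d]\\
C_6\ar[dr] & \alpha(x,y)+x^{d-1}z\ar[d] & \Gamma_{12}\ar[dl]\\
 & \alpha(x,y) &
}
\]
\caption{Principal limits between the solutions. The dashed arrow is restriction to a mirror.}\label{fig}
\end{figure}

\appendix
\section{Exceptional forms}

The basic invariants of $G_{25}$, due to Maschke~\cite{Maschke}, are
\begin{gather*}
C_6=x^6+y^6+z^6-10\big(x^3y^3+y^3z^3+z^3x^3\big),\\
C_9=\big(x^3-y^3\big)\big(y^3-z^3\big)\big(z^3-x^3\big),\\
C_{12}=\big(x^3+y^3+z^3\big)\big[\big(x^3+y^3+z^3\big)^3+216x^3y^3z^3\big].
\end{gather*}
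The twelve reflecting lines are the factors of
\[
\Delta=xyz\big[\big(x^3+y^3+z^3\big)^3-27x^3y^3z^3\big].
\]
The two exceptional forms of degree $12$ are
\[
\Gamma_{12}=\tfrac16\big(C_6^2+5C_{12}\big),\qquad
\Lambda_{12}=t^{12}+22t^6C_6+220t^3C_9+\Gamma_{12},
\]
the second being the lowest invariant of $G_{32}$~\cite{Maschke}. The root structures in three variables are as follows, with Hessians given up to constant factors.
\[
\begin{array}{c|c|c|c}
f & H(f) & \text{roots of }\varphi\text{ on the mirrors} & \text{roots of }H(\alpha)\text{ at the multiple points}\\ \hline
C_6 & \Delta & 12\times[111] & 9\times[1111]\\
\Gamma_{12} & \Delta\,C_9^2 & 12\times[33111],\ \ 9\times[2222] & 9\times[1111],\ \ 12\times[22211]
\end{array}
\]

\end{document}
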